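\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of superdiffusivity for a Brownian polymer
in a Gaussian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a one-dimensional Brownian polymer in a Gaussian medium which is
white in time and homogeneous in space. We give a short proof of the theorem
of Bezerra, Tindel and Viens that its wandering exponent is at least $3/5$ at
every temperature. A constant force translates the law of the polymer by a
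parabola, and inside a strip of width of order $t^{3/5}$ the force can be
absorbed into the medium at bounded cost. Averaging over the strength of the
force shows that the mean probability of staying in $[-L,L]$ up to time $t$ is
at most $CLt^{-3/5}$.
\end{abstract}

\section{Introduction}

The subject of this note is the Brownian directed polymer of Rovira and Tindel
\cite{RT}. It is built from two independent objects. The first is a standard
real Brownian motion $b$ started at $0$, with law $P_b$ and expectation $E_b$.
The second, the environment, is a centered Gaussian field $W$ on
$\R_+\times\R$, with law $\bP$ and expectation $\bE$, such that
\[
\bE[W(t,x)W(s,y)]=(t\wedge s)\,Q(x-y).
\]
Here $Q$ is the Fourier transform of a nonzero finite symmetric measure, so it
is even, bounded and continuous. Given an inverse temperature $\beta>0$ and a
time $t>0$, the Hamiltonian and the polymer measure are
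\[
-H_t(b)=\int_0^t W(ds,b_s),\qquad
dG_t(b)=\frac{e^{-\beta H_t(b)}}{E_b[e^{-\beta H_t(b)}]}\,dP_b(b).
\]
We write $\langle\cdot\rangle_t$ for the average under $G_t$, and
$\|b\|=\sup_{s\le t}|b_s|$.

Under $G_t$ one expects $\|b\|$ to grow like $t^{\alpha}$, with a
\emph{wandering exponent} $\alpha=2/3$ when $Q$ decays fast. Lower bounds with
the value $3/5$ were obtained by Licea, Newman and Piza \cite{LNP} in
first-passage percolation, by W\"uthrich \cite{Wu} for Brownian motion in a
Poissonian potential, and by Petermann \cite{Pe} for a polymer with Gaussian
steps. Bezerra, Tindel and Viens \cite[Theorem 1.1]{BTV} proved the limit
(\ref{limit}) below for the present model, when $Q$ is positive, decreasing on
$\R_+$, and $O(|x|^{-3-\theta})$ for some $\theta>0$. The following statement
contains theirs.

\begin{theorem}\label{main}
Let $\beta>0$, and suppose that
\begin{equation}\label{hyp}
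Q\ge0\qquad\text{and}\qquad\int_\R|x|\,Q(x)\,dx<\infty .
\end{equation}
There is a constant $C=C(\beta,Q)$ such that
$\bP[\langle\|b\|\rangle_t<L]\le CLt^{-3/5}$ for all $t\ge1$ and $L>0$. In
particular, for every $\varepsilon>0$,
\begin{equation}\label{limit}
\lim_{t\to\infty}\bP\Bigl[\bigl\langle\sup_{s\le t}|b_s|\bigr\rangle_t
\ge t^{\frac35-\varepsilon}\Bigr]=1 .
\end{equation}
\end{theorem}

The closest earlier work, and the simplest earlier proof known to us, is that
of Lacoin \cite{La}. He obtains
$\lim_{\delta\to0}\limsup_{t\to\infty}\bE[G_t(\|b\|<\delta t^{3/5})]=0$ for
nonnegative integrable $Q$, giving the details in the parallel case of slowly
decaying covariances. The proofs in \cite{Pe,BTV,La} share a common plan. Space
is cut into boxes of width about $t^\alpha$, each with its own restricted
partition function. Girsanov's theorem compares these with a stationary
sequence, up to a factor exponential in $t^{2\alpha-1}$. A symmetry argument
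shows that the central term of that sequence is rarely the largest. Finally,
the fluctuations of the environment are shown to outweigh the Girsanov factor.
This last step relies on covariance matrices in \cite{Pe,BTV}, and on a change
of measure in the central box in \cite{La}.

We keep Lacoin's idea of changing the law of the environment, but we perturb
the environment by a \emph{linear} function of space. The perturbation is then
itself a Girsanov exponent, up to a bounded error, so there is no exponential
factor to estimate or to outweigh. The boxes, the stationary sequence and the
argument about its largest term all disappear, and what remains is the single
chain of inequalities (\ref{chain}). The invariance we exploit
(Proposition \ref{force}) is not new. It is an instance of the statistical
tilt symmetry of the physics literature; see \cite{SVBO} and
\cite[Appendix C]{HF}. It also underlies the Girsanov estimates just mentioned
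and M\'ejane's upper bound $\alpha\le3/4$ \cite{Me}. Its zero-temperature form
is a main tool of Dembin, Elboim, Hadas and Peled \cite{DEHP}, whose results on
minimal surfaces include a $3/5$ lower bound holding with positive probability.

Section \ref{prelim} fixes notation and recalls the one Gaussian identity we
need. Section \ref{strategy} reduces the theorem to a confinement estimate.
Sections \ref{covariance} and \ref{response} each contain one short
computation. Section \ref{final} combines them, and then shows that
(\ref{hyp}) can be weakened.

\section{Preliminaries; Gaussian shifts}\label{prelim}

Fix $t\ge1$, let $\mathcal C$ be the space of continuous paths on $[0,t]$
started at $0$, and put $X(b)=-\beta H_t(b)$. By the definition of the Wiener
integral, the variables $X(b)$, $b\in\mathcal C$, and $W(t,y)$, $y\in\R$, form
a centered Gaussian family with
\begin{equation}\label{cov}
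\bE[X(b)X(b')]=\beta^2\!\int_0^t\! Q(b_s-b'_s)\,ds,\qquad
\bE[X(b)W(t,y)]=\beta\!\int_0^t\! Q(b_s-y)\,ds .
\end{equation}
Both fields are continuous in $L^2(\bP)$, and we work with jointly measurable
versions.

For a random function $U$ on $\mathcal C$ and Borel sets $A,B\subset\mathcal C$
with $P_b(B)>0$, set
\[
G^U(A\,|\,B)=\frac{E_b[\mathbf 1_{A\cap B}\,e^{U}]}{E_b[\mathbf 1_B\,e^{U}]},
\qquad G^U(A)=G^U(A\,|\,\mathcal C).
\]
Thus $G_t=G^X$. Every $U$ used below satisfies $\bE E_b[e^U]<\infty$. The law
of $G^U(A\,|\,B)$ is determined by the finite-dimensional distributions of $U$,
because numerator and denominator are almost sure limits of empirical averages
over independent Brownian paths.

We shall use the elementary form of the Cameron--Martin formula twice, once
for $b$ and once for $X$. If a real variable $\zeta$ and a process $V$ are
jointly Gaussian and centered, then for nonnegative measurable $F$,
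\begin{equation}\label{CM}
E\bigl[F\bigl(V+\Cov(\zeta,V)\bigr)\bigr]
=E\bigl[e^{\zeta-\frac12\Var\zeta}\,F(V)\bigr].
\end{equation}
Indeed, when $F(V)=e^{V_0}$ for a finite linear combination $V_0$ of values of
$V$, both sides equal $\exp(\frac12\Var V_0+\Cov(\zeta,V_0))$, and these
Laplace transforms determine the law.

\section{Reduction to a confinement estimate; strategy of proof}
\label{strategy}

Under (\ref{hyp}) we have $0<\int Q<\infty$. Since $G_t$ depends only on the
product $\beta W$, we may rescale $\beta$ and $W$ so that $\int Q=1$. We set
\[
m=\int_\R|x|\,Q(x)\,dx,\qquad r=t^{3/5},\qquad
B=\{b\in\mathcal C:\|b\|\le2r\}.
\]

\begin{lemma}\label{confine}
Let $C_0=4\exp(12m+36\beta^{-2})$. For all $t\ge1$ and $L>0$,
\[
\bE\bigl[G_t(\|b\|\le L)\bigr]\le C_0\,L/r .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}, given the lemma]
If $\langle\|b\|\rangle_t<L$, then $G_t(\|b\|\le2L)\ge1/2$ by Markov's
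inequality. A second use of Markov's inequality gives
\[
\bP\bigl[\langle\|b\|\rangle_t<L\bigr]
\le2\,\bE\bigl[G_t(\|b\|\le2L)\bigr]\le4C_0\,L/r .
\]
For $L=t^{3/5-\varepsilon}$ the right-hand side is $4C_0t^{-\varepsilon}$.
\end{proof}

To prove the lemma we add to $X$ a multiple $aY$ of the linear functional
\[
Y(b)=\frac{2}{t^2}\int_0^t b_s\,ds ,
\]
that is, we apply a constant force $2a/t^2$ along the polymer. Section
\ref{response} shows that, in law, this moves the endpoint by exactly $a$.
Section \ref{covariance} shows that for $0\le a\le r$ the force can be imitated
on $B$ by a shift of the environment whose cost is of order
$(a/t^2)^2\,r^3\,t\le r^5/t^3=1$. This is the familiar Flory balance, and it is
the source of the exponent $3/5$. Consequently, if the polymer is likely to
stay within $L$ of the origin, then, conditionally on $B$, it has a comparable
chance of ending within $L$ of each point of $[0,r]$. This is impossible when
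$L$ is much smaller than $r$.

\section{A covariance computation}\label{covariance}

The shift of the environment is generated by a single Gaussian variable. Define
\begin{equation}\label{xi}
\psi(y)=y\,\mathbf 1_{\{|y|\le3r\}},\qquad
\xi=\frac{2}{\beta t^2}\int_\R\psi(y)\,W(t,y)\,dy,\qquad
\tilde Y(b)=\bE[\xi X(b)] .
\end{equation}

\begin{proposition}\label{imitate}
We have \emph{(i)} $\Var(r\xi)\le72\beta^{-2}$, and \emph{(ii)}
$r\,|Y-\tilde Y|\le6m$ on $B$.
\end{proposition}

\begin{proof}
(i) Since $\|Q*\psi\|_2\le\|\psi\|_2$ and $\|\psi\|_2^2=18r^3$,
\[
\Var(r\xi)=\frac{4r^2}{\beta^2t^3}\int_\R\psi\,(Q*\psi)
\le\frac{72\,r^5}{\beta^2t^3}=\frac{72}{\beta^2}.
\]
(ii) By (\ref{cov}), $\tilde Y(b)=2t^{-2}\int_0^t(Q*\psi)(b_s)\,ds$. As $Q$ is
even with integral $1$, we have $\int(x-z)Q(z)\,dz=x$, and therefore
\[
x-(Q*\psi)(x)=\int_{\{z:\,|x-z|>3r\}}(x-z)\,Q(z)\,dz .
\]
Let $|x|\le2r$. On the domain of integration $|z|>r$, so $|x-z|\le3|z|$, and
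the integral is at most $3m$ in absolute value. Hence $|Y-\tilde Y|\le6m/t$ on
$B$, and we conclude because $r\le t$.
\end{proof}

\section{Response of the polymer to a constant force}\label{response}

The covariance of $Y$ with the Brownian path is the parabola
\[
g(s)=E_b[Y(b)\,b_s]=\frac2{t^2}\int_0^t(u\wedge s)\,du
=1-\Bigl(1-\frac st\Bigr)^2,\qquad0\le s\le t .
\]
Note that $g(0)=0$, $g(t)=1$ and $0\le g\le1$.

\begin{proposition}\label{force}
For every $a\in\R$ and every Borel set $A\subset\mathcal C$,
\[
\bE\bigl[G^{X+aY}(A+ag)\bigr]=\bE\bigl[G^X(A)\bigr].
\]
\end{proposition}

\begin{proof}
Freeze the environment, and apply (\ref{CM}) under $P_b$, with $V=b$ and
$\zeta=aY(b)$, to the numerator and the denominator of $G^{X+aY}(A+ag)$. The
factors $e^{\frac12\Var\zeta}$ cancel, leaving
\[
G^{X+aY}(A+ag)
=\frac{E_b[\mathbf 1_A(b)\,e^{X(b+ag)}]}{E_b[e^{X(b+ag)}]}
=G^{X(\cdot+ag)}(A).
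\]
By (\ref{cov}), the covariance of $X(b)$ and $X(b')$ depends only on $b-b'$.
So the centered Gaussian fields $X(\cdot+ag)$ and $X$ have the same law.
\end{proof}

\section{Proof of Lemma \ref{confine}}\label{final}

Since $C_0\ge1$, we may assume $L\le r$. Let $A=\{\|b\|\le L\}$ and
$a\in[0,r]$. Then $A+ag\subset B$, and
\begin{equation}\label{chain}
\begin{aligned}
\bE\bigl[G^X(A)\bigr]
&=\bE\bigl[G^{X+aY}(A+ag)\bigr]\\
&\le\bE\bigl[G^{X+aY}(A+ag\,|\,B)\bigr]\\
&\le e^{12m}\,\bE\bigl[G^{X+a\tilde Y}(A+ag\,|\,B)\bigr]\\
&\le e^{12m}\,\bE\bigl[e^{r|\xi|}\,G^{X}(A+ag\,|\,B)\bigr].
\end{aligned}
\end{equation}
The first line is Proposition \ref{force}. The second holds because
conditioning on $B$ can only increase the probability of a subset of $B$. The
third is Proposition \ref{imitate}(ii), used in the numerator and in the
denominator. The fourth is (\ref{CM}) under $\bP$, with $V=X$ and $\zeta=a\xi$,
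followed by the bound $\zeta-\frac12\Var\zeta\le r|\xi|$.

If $b\in A+ag$, then $|b_t-a|\le L$. Hence, for every path $b$, the set of
such $a$ has Lebesgue measure at most $2L$, and by Fubini's theorem
\[
\int_0^rG^X(A+ag\,|\,B)\,da\le2L .
\]
Integrating (\ref{chain}) over $a\in[0,r]$ and using Proposition
\ref{imitate}(i), we get
\[
r\,\bE\bigl[G^X(A)\bigr]\le2L\,e^{12m}\,\bE\bigl[e^{r|\xi|}\bigr]
\le4L\,e^{12m+\frac12\Var(r\xi)}\le C_0L .
\]
This proves Lemma \ref{confine}, and with it Theorem \ref{main}.\hfill$\Box$

\bigskip

We end with a complement which is not needed for Theorem \ref{main}. Apart from
the normalization, assumption (\ref{hyp}) served only in Proposition
\ref{imitate}. A different choice of $\xi$ removes both the sign condition and
the moment condition, and so covers the integrable case of \cite{La} as well.

\begin{corollary}
Theorem \ref{main} and Lemma \ref{confine} remain true, with other constants
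depending only on $\beta$ and $Q$, if \emph{(\ref{hyp})} is replaced by
$Q\in L^1(\R)$ and $\int Q>0$.
\end{corollary}

\begin{proof}
Normalize $\int Q=1$. The function $\hat Q(u)=\int e^{-iux}Q(x)\,dx$ is real,
even and continuous, so $\hat Q\ge1/2$ on some interval $J=[-\delta,\delta]$.
Fix a real even Schwartz function $K$ with $\int K=1$ and $\hat K$ supported in
$J$. Define a real function $\varphi\in L^2(\R)$ by
$\hat\varphi=\hat K\hat\psi/\hat Q$ on $J$ and $\hat\varphi=0$ elsewhere. Then
\[
\|\varphi\|_2\le2\|K\|_1\|\psi\|_2\qquad\text{and}\qquad Q*\varphi=K*\psi .
\]
The equality holds everywhere: both sides are continuous, since
$Q\in L^1\cap L^\infty\subset L^2$.

Now define $\xi$ by (\ref{xi}) with $\varphi$ in place of $\psi$. The integral
converges in $L^2(\bP)$, because
$\Var(\int f(y)W(t,y)\,dy)\le t\|Q\|_1\|f\|_2^2$ for compactly supported
$f\in L^2(\R)$. We obtain
\[
\Var(r\xi)=\frac{4r^2}{\beta^2t^3}\int_\R\varphi\,(K*\psi)
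\le\frac{144\,\|K\|_1^2}{\beta^2},\qquad
\tilde Y(b)=\frac2{t^2}\int_0^t(K*\psi)(b_s)\,ds .
\]
The proof of Proposition \ref{imitate}(ii) applies with $K$ in place of $Q$
and $m=\int|zK(z)|\,dz$. The rest of the argument is unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTV} S. Bezerra, S. Tindel and F. Viens. Superdiffusivity for a
Brownian polymer in a continuous Gaussian environment. \emph{Ann. Probab.}
\textbf{36} (2008), 1642--1675.

\bibitem{DEHP} B. Dembin, D. Elboim, D. Hadas and R. Peled. Minimal surfaces
in random environment. arXiv:2401.06768 (2024).

\bibitem{HF} T. Hwa and D. S. Fisher. Anomalous fluctuations of directed
polymers in random media. \emph{Phys. Rev. B} \textbf{49} (1994), 3136--3154.

\bibitem{La} H. Lacoin. Influence of spatial correlation for directed
polymers. \emph{Ann. Probab.} \textbf{39} (2011), 139--175.

\bibitem{LNP} C. Licea, C. M. Newman and M. S. T. Piza. Superdiffusivity in
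first-passage percolation. \emph{Probab. Theory Related Fields} \textbf{106}
(1996), 559--591.

\bibitem{Me} O. M\'ejane. Upper bound of a volume exponent for directed
polymers in a random environment. \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} \textbf{40} (2004), 299--308.

\bibitem{Pe} M. Petermann. \emph{Superdiffusivity of directed polymers in
random environment.} Ph.D. thesis, Universit\"at Z\"urich, 2000.

\bibitem{RT} C. Rovira and S. Tindel. On the Brownian-directed polymer in a
Gaussian random environment. \emph{J. Funct. Anal.} \textbf{222} (2005),
178--201.

\bibitem{SVBO} U. Schulz, J. Villain, E. Br\'ezin and H. Orland. Thermal
fluctuations in some random field models. \emph{J. Statist. Phys.} \textbf{51}
(1988), 1--27.

\bibitem{Wu} M. V. W\"uthrich. Superdiffusive behavior of two-dimensional
Brownian motion in a Poissonian potential. \emph{Ann. Probab.} \textbf{26}
(1998), 1000--1015.

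\end{thebibliography}

\end{document}
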